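# Universal mobility of $\mathbb Z_2$ vortices in an isolated spinor Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The universality class of a coarsening system depends on how its topological defects move. In a two-dimensional ferromagnetic spin-1 condensate with SO(3) symmetry, experiments and simulations associate diffusive domain growth with $\mathbb Z_2$ vortices. However, the law of motion of these vortices has not been derived, and the isolated gas has no thermal bath to damp them. Here, we obtain their initial motion from the conservative Gross–Pitaevskii equation. For any number of vortices in a neutral coplanar configuration, we prove that in the limit of small cores each vortex starts to drift along the force acting on it. The mobility is given by a ratio of gamma functions and equals $0.2214/\hbar n_0$ at density $n_0$. It is independent of both interaction strengths and contains no logarithm of the core size. The squared separation of a pair initially decreases at the rate $2.78\,\hbar/M$, and the time to contract by a small fixed fraction scales with exponent exactly $z=2$. These results give the defect dynamics of the SO(3) class a microscopic derivation and an exact universal amplitude.

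---

Systems quenched into an ordered phase develop a length scale $L(t)\sim t^{1/z}$, with an exponent set by symmetries, conservation laws and defects [1,2]. Huh *et al.* observed two such classes in a ferromagnetic spin-1 gas [3]. At the isotropic point they measured $1/z\simeq0.43(3)$, compared with the value $1/2$ found in simulations of uniform gases [4]. They also imaged spin vortices and argued that vortex annihilation is tied to the diffusive growth. The theoretical case for $z=2$ rests on numerical fits and on the scaling of the hydrodynamic equations [4,5], which fail at vortex cores. Williamson and Blakie noted that the dynamics of $\mathbb Z_2$ vortices had not been studied [4]. This gap matters, since recent simulations of the easy-axis phase indicate that microscopic singularities can change $z$ [6].

The known vortex laws do not settle the question. In a scalar condensate, vortices move perpendicular to the force, and a pair keeps its separation [7,8]. In relaxational models a pair contracts, but the friction diverges logarithmically as the core shrinks [9]. Polar-core vortices in the easy-plane phase behave as massive particles [10], and their damping has been included phenomenologically [11]. Spin-wave emission has also been studied as a source of vortex drag in easy-plane magnets [12] and magnetic superconductors [13].

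Here, we show that $\mathbb Z_2$ vortices have a finite, universal mobility at zero temperature, and we calculate it exactly. The proof uses no variational ansatz and no added damping. We control the cores through energy and momentum conservation, following the strategy of Refs. [7,8], and use the static compactness theorem of Monteil, Rodiac and Van Schaftingen [14]. Unlike in the scalar problem, the radiation does not vanish with the core size. The new steps are to bound this radiation and to solve exactly for its reaction on the vortex.

## Isotropic spin-1 system

We consider a uniform gas in the plane at zero quadratic Zeeman energy, with couplings $c_2<0<c_0+c_2$ [15]. Let $L$ be the scale of the vortex separations. We measure length in units of $L$, time in $ML^2/\hbar$, density in $n_0$ and energy in $\hbar^2n_0/M$. In the Cartesian spin basis the field is $\psi\in\mathbb C^3$, its spin density is $\mathbf F=-i\bar\psi\times\psi$, and

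$$
i\partial_t\psi=\frac{\delta E_\varepsilon}{\delta\bar\psi},\qquad 
E_\varepsilon=\int\Big(\frac12|\nabla\psi|^2+\frac{V(\psi)}{\varepsilon^2}\Big)d^2x,\qquad 
V=\frac\kappa2(|\psi|^2-1)^2+\frac12|\psi\cdot\psi|^2. \tag{1}
$$

Here $\kappa=(c_0+c_2)/|c_2|$, and $\varepsilon=\hbar/(L\sqrt{M|c_2|n_0})$ is the relative core size. The ground states form the manifold

$$
\mathcal M=\{(\mathbf e_1+i\mathbf e_2)/\sqrt2:\ \mathbf e_1,\mathbf e_2\in\mathbb R^3\text{ orthonormal}\}\cong\mathrm{SO}(3). \tag{2}
$$

On $\mathcal M$, the spin is the unit vector $\mathbf s=\mathbf e_1\times\mathbf e_2$ and the superfluid velocity is $u=\mathrm{Im}(\bar\psi\cdot\nabla\psi)$.

Take distinct points $a=(a_1,\dots,a_N)$ and signs $\nu_j=\pm1$ with $\sum_j\nu_j=0$. Define

$$
\Phi_a=\sum_j\nu_j\arg(x-a_j),\qquad U(a)=-\pi\sum_{i<j}\nu_i\nu_j\ln|a_i-a_j|. \tag{3}
$$

The coplanar state $\psi_a$ is obtained by rotating $\psi_\infty=(\mathbf e_y+i\mathbf e_z)/\sqrt2$ about $\mathbf e_z$ through the angle $\Phi_a$. It has spin $\mathbf s_a=(\cos\Phi_a,\sin\Phi_a,0)$, no mass flow, and a $\mathbb Z_2$ vortex at each $a_j$. Its energy outside discs of radius $\rho$ around the vortices is $\frac{N\pi}2\ln\frac1\rho+U(a)+o(1)$.

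A *polar-core loop* is a uniform $2\pi$ rotation of a point of $\mathcal M$ about an axis perpendicular to its spin. All such loops are related by spin rotations and phase changes. The least energy in the unit disc with such boundary values is $\frac\pi2\ln\frac1\varepsilon+\gamma+o(1)$, which defines the core energy $\gamma(\kappa)$ [14].

We call initial states $\psi_\varepsilon(0)\in\psi_\infty+H^2(\mathbb R^2)$ *prepared at $b$ with excess energy $\delta\ge0$* if they converge to $\psi_b$ locally in $L^2$, have bounded energy outside each neighbourhood of the points $b_j$, and satisfy

$$
\limsup_{\varepsilon\to0}\Big[E_\varepsilon-N\Big(\frac\pi2\ln\frac1\varepsilon+\gamma\Big)\Big]\le U(b)+\delta. \tag{4}
$$

Inserting optimal cores into $\psi_b$ and cutting off $\Phi_b$ at a diverging radius gives such states with $\delta=0$. At later times we define the vortex position $a_j^\varepsilon(t)$ as the centroid of the energy density in a disc around $b_j$. The radius of this disc is one third of the least initial separation.

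## Vortex dynamics with SO(3) symmetry

**Theorem.** *Fix $b$ and $\nu$. There are $T>0$ and a function $\omega(\tau)$ tending to zero as $\tau\to0$, both depending only on $(b,\nu)$, with the following property. For every $\kappa>0$, every $0<\tau\le T$, and all states prepared at $b$ with excess energy $\delta\le\tau$,*

$$
\limsup_{\varepsilon\to0}\ \max_{0\le t\le\tau}\big|a_j^\varepsilon(t)-b_j+\mu t\,\nabla_jU(b)\big|\le\tau\,\omega(\tau), \tag{5}
$$

*where*

$$
\boxed{\ \mu=4\left[\frac{\Gamma(\frac34)\,\Gamma(\frac{3+\sqrt3}4)}{\Gamma(\frac14)\,\Gamma(\frac{1+\sqrt3}4)}\right]^2\simeq0.2214.\ } \tag{6}
$$

In physical units, the initial velocity is $\mu/\hbar n_0$ times the force. The vortex has no transverse drift and no inertial delay on the time scale $ML^2/\hbar$.

For a pair of separation $d$ we have $U=\pi\ln d$. With $\delta=0$, the theorem gives in the small-core limit

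$$
d(t)^2=d_0^2-4\pi\mu\,\frac{\hbar t}M+o(t),\qquad 4\pi\mu\simeq2.78. \tag{7}
$$

Let $t_\beta$ be the first time at which $d=(1-\beta)d_0$. For each small fixed $\beta$, the ratio $\hbar t_\beta/Md_0^2$ stays between two positive constants as $\varepsilon\to0$. Both constants are asymptotic to $\beta/2\pi\mu$ as $\beta\to0$. The contraction time therefore has exponent exactly $z=2$, with no logarithmic correction.

## Origin of the friction

Near a vortex at the origin, use polar coordinates $(r,\theta)$ and write $\mathbf s\simeq\mathbf e_r+\varphi\,\mathbf e_\theta+m\,\mathbf e_z$. We prove in Methods that the early motion is governed by

$$
\partial_tm=\tfrac12\Delta\varphi,\qquad 
\partial_t\varphi+u\cdot\nabla\theta=-\tfrac12(\Delta+r^{-2})m,\qquad 
\operatorname{div}u=0,\quad\operatorname{curl}u=-\frac{\partial_rm}r. \tag{8}
$$

The other vortices supply an initial twist $\varphi=k\cdot x$, which exerts the force $\pi(k_2,-k_1)$. A displacement $\alpha$ of the core contributes $-\alpha\cdot\nabla\theta$ to $\varphi$.

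The physical picture is as follows. A vanishingly small core cannot store momentum, so it moves until the reaction of the emitted spin waves cancels the force. These waves have quadratic dispersion and can be emitted at any speed. Equations (8) contain no length, so a constant force produces a constant velocity. The number $\sqrt3$ in Eq. (6) comes from the mass flow that accompanies a tilt of the spins out of the plane.

## Conclusions and outlook

We have derived overdamped motion of $\mathbb Z_2$ vortices from an energy-conserving equation. Earlier work inferred diffusive defect dynamics from fitted exponents [3,4]. Our result establishes the exponent of vortex contraction, fixes its initial rate, and shows that both are independent of the interactions. For two vortices $100\ \mu$m apart in a uniform $^7$Li gas, Eq. (7) predicts an initial speed of about $63\ \mu$m/s for each, with no adjustable parameter.

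The theorem concerns mean-field dynamics from coplanar states with little excess energy, over a small fixed fraction of the time $ML^2/\hbar$. It does not follow a pair to annihilation, and it does not prove the statistical growth law after a noisy quench. At later times the waves emitted by different vortices overlap, so the coefficient in Eq. (7) need not persist. That regime, and the effects of a trap and of thermal spin waves, remain open.

## Methods

**Conservation laws.** We write $A\lesssim B$ for $A\le CB$ with $C$ depending only on $(b,\nu)$. Unlabelled norms are $L^2$ norms. Equation (1) is cubic and has a nonnegative conserved energy, so it has global solutions in $\psi_\infty+H^2$ by the usual argument for the scalar equation [16].

Set $J=\mathrm{Im}(\bar\psi\cdot\nabla\psi)$ and $\mathbf K_i=-\mathrm{Re}(\bar\psi\times\partial_i\psi)$. For every smooth, compactly supported, divergence-free $w$,

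$$
\partial_t|\psi|^2+\operatorname{div}J=0,\qquad 
\partial_t\mathbf F+\partial_i\mathbf K_i=0,\qquad 
\frac d{dt}\int w\cdot J=\int\partial_iw_l\,\mathrm{Re}(\partial_i\bar\psi\cdot\partial_l\psi). \tag{9}
$$

For a field with values in $\mathcal M$, write $\partial_i\mathbf e_{1,2}=\boldsymbol\Omega_i\times\mathbf e_{1,2}$. Then $J_i=u_i=-\boldsymbol\Omega_i\cdot\mathbf s$, and

$$
\mathbf K_i=u_i\mathbf s-\tfrac12\mathbf s\times\partial_i\mathbf s,\qquad 
\mathrm{Re}(\partial_i\bar\psi\cdot\partial_l\psi)=u_iu_l+\tfrac12\partial_i\mathbf s\cdot\partial_l\mathbf s,\qquad 
\operatorname{curl}u=\mathbf s\cdot(\partial_1\mathbf s\times\partial_2\mathbf s). \tag{10}
$$

The last identity is the Mermin–Ho relation [17].

**Energy of a loop.** For a function of an angle $\vartheta$, the superscript $\parallel$ denotes its harmonics $e^{\pm i\vartheta}$, and $\perp$ denotes the rest.

**Lemma 1.** *For a non-contractible $H^1$ loop in $\mathcal M$, set $v=\mathrm{Im}(\bar\psi\cdot\psi')$ and $y=\frac12\|\psi'\|^2-\frac\pi2$. Then $\|v\|^2+\|\mathbf s^\perp\|_{H^1}^2\lesssim y$. Moreover, $y=0$ exactly for polar-core loops.*

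*Proof.* Lift the loop to unit quaternions, so that $g(\vartheta+2\pi)=-g(\vartheta)$. Since $|g'|^2=|\boldsymbol\Omega|^2/4$,

$$
y=\int_0^{2\pi}\big(|g'|^2-\tfrac14|g|^2\big)d\vartheta+\tfrac14\|v\|^2.
$$

Only half-integer harmonics occur in $g$, so the integral is nonnegative, as in the half-flux Hardy inequality [18]. Hence $\|v\|^2\le4y$, and

$$
g=g_c\cos(\vartheta/2)+g_s\sin(\vartheta/2)+O_{H^1}(\sqrt y).
$$

For small $y$, the constraint $|g|=1$ makes $g_c,g_s$ orthonormal up to $O(\sqrt y)$. The loop is thus within $O(\sqrt y)$, in $H^1$, of a uniform rotation about a unit axis $\mathbf n$. For that rotation $v=-\mathbf n\cdot\mathbf s$, and the mean spin is $(\mathbf n\cdot\mathbf s)\mathbf n$. This settles the case $y=0$. It also shows that the mean spin of the original loop is $O(\sqrt y)$, a bound which is trivial when $y$ is not small. Finally, the identity $y=\frac14\int(|\mathbf s'|^2-|\mathbf s|^2)+\frac12\|v\|^2$ bounds the harmonics of order at least two in terms of $y$ and the mean spin. ∎

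**Energy of a texture.** A *texture with vortices $a$* is a map in $H^1_{\rm loc}(\mathbb R^2\setminus\{a_j\};\mathcal M)$ that is non-contractible around each $a_j$ and has finite renormalized energy

$$
E_{\rm ren}=\lim_{\rho\to0}\Big[\frac12\int_{\mathbb R^2\setminus\bigcup B(a_j,\rho)}|\nabla\psi|^2-\frac{N\pi}2\ln\frac1\rho\Big].
$$

The bracket is monotone for small $\rho$ by Lemma 1. We set $X=E_{\rm ren}-U(a)$ and $\boldsymbol\sigma=\mathbf s-\mathbf s_a$.

Regarding points as complex numbers, introduce

$$
\zeta_j=\rho e^{i\vartheta}=(x-a_j)\prod_{i\ne j}\Big(\frac{x-a_i}{a_j-a_i}\Big)^{\nu_i\nu_j}.
$$

Then $\Phi_a=\nu_j\vartheta+\text{const}$. Fix small constants $r_0\ll\rho_0$ such that, whenever all $|a_j-b_j|\le r_0$, the $\zeta_j$ are nearly isometric conformal coordinates on disjoint neighbourhoods $D_j=\{\rho<\rho_0\}$ of the vortices. Let $O_a$ be the complement of these neighbourhoods, and define

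$$
\mathcal D=\|u\|^2+\int_{O_a}\Big(|\nabla\boldsymbol\sigma|^2+\frac{|\boldsymbol\sigma|^2}{(1+|x|)^4}\Big)
+\sum_j\int_{D_j}\Big(|\partial_\rho\boldsymbol\sigma|^2+\frac{|\boldsymbol\sigma^\perp|^2+|\partial_\vartheta\boldsymbol\sigma^\perp|^2}{\rho^2}\Big)d^2\zeta_j. \tag{11}
$$

**Lemma 2.** *There are constants $c,C>0$ and finitely many test functions $\boldsymbol\eta_i$, supported in $O=\mathbb R^2\setminus\bigcup\bar B(b_j,\rho_0/4)$, such that every texture with $|a_j-b_j|\le r_0$ satisfies*

$$
c\,\mathcal D\le X+C\sum_i\Big|\int\boldsymbol\eta_i\cdot\boldsymbol\sigma\Big|^2.
$$

*Proof.* We have $-\Delta\mathbf s_a=|\nabla\Phi_a|^2\mathbf s_a$ and $\mathbf s_a\cdot\boldsymbol\sigma=-|\boldsymbol\sigma|^2/2$. Integration by parts outside shrinking $\zeta_j$-discs gives

$$
X=\lim\int\Big[\tfrac14|\nabla\boldsymbol\sigma|^2-\tfrac14|\nabla\Phi_a|^2|\boldsymbol\sigma|^2+\tfrac12|u|^2\Big].
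$$

These discs give the same limit as round ones, since they lie between round discs of radii $\rho\pm C\rho^2$. There are no boundary terms, because $\partial_\rho\mathbf s_a=0$ in $D_j$ and $\nabla\Phi_a=O(|x|^{-2})$ at infinity.

By conformal invariance and $\mathbf s_a^\perp=0$, the contribution of $D_j$ is exactly

$$
\int_{D_j}\big(\tfrac14|\partial_\rho\boldsymbol\sigma|^2+\tfrac12u_\rho^2\big)d^2\zeta_j+\int_0^{\rho_0}y(\rho)\frac{d\rho}\rho.
$$

Lemma 1 then yields $X\ge c\mathcal D-CI$, where $I=\int_O(1+|x|)^{-4}|\boldsymbol\sigma|^2$.

The trace inequality on $\partial D_j$, followed by integration of $\partial_\rho\boldsymbol\sigma$, gives $I+\int_O|\nabla\boldsymbol\sigma|^2\lesssim\mathcal D$. Under stereographic projection, these are the terms of the squared $H^1$ norm on a smooth domain of the sphere. The embedding of $H^1$ in $L^2$ is compact there. For any $c'>0$ we can therefore choose finitely many $\boldsymbol\eta_i$ with $I\le c'\mathcal D+C\sum_i|\int\boldsymbol\eta_i\cdot\boldsymbol\sigma|^2$. Taking $c'$ small proves the claim. ∎

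**Limit of small cores.** We use the lower bound and the compactness theorem (Theorem 7.1) of Ref. [14]. They apply because $V$ is comparable to $\mathrm{dist}(\cdot,\mathcal M)^2$ near $\mathcal M$. In view of Lemma 1, they take the following form.

*Let $\psi_\varepsilon$ have a fixed polar-core loop as boundary value on a disc $B$. Then $E_\varepsilon(B)-\frac\pi2\ln\frac1\varepsilon$ is bounded below. If it is also bounded above, then $\varepsilon^{-2}\int V$ is bounded and $\nabla\psi_\varepsilon$ is bounded in weak $L^2$. Along a subsequence, the energy density divided by $\frac\pi2\ln\frac1\varepsilon$ converges to a unit mass at one point $a\in B$. Away from $a$, the fields converge weakly in $H^1_{\rm loc}$ to an $\mathcal M$-valued map $\psi$ that is non-contractible around $a$. Whenever $\bar B(a,\rho)\subset B$,*

$$
\liminf_{\varepsilon\to0}\Big[E_\varepsilon(B(a,\rho))-\frac\pi2\ln\frac1\varepsilon\Big]\ge E_{\rm ren}(\psi;B(a,\rho))+\gamma. \tag{12}
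$$

Assume $\delta\le1$ and put $E_*=U(b)+2+\frac{N\pi}2\ln\frac2{r_0}$. Let $T_\varepsilon$ be the first time at which the energy outside $\bigcup B(b_j,r_0)$ reaches $E_*$, or $1$ if that is earlier.

*Persistence of the vortices.* For $t\le T_\varepsilon$, call a circle around $b_j$ with radius in $(r_0,2r_0)$ *good* if the line integral of the energy density is at most $4E_*/r_0$. At least three quarters of the radii are good. On a good circle the field is uniformly close to $\mathcal M$ for small $\varepsilon$, so it has a homotopy class. It can be joined across a collar, at bounded energy cost, to a constant or to a fixed polar-core loop, according to that class.

All good circles around $b_j$ have the same class. Otherwise, capping the annulus between two of them, after an inversion if needed, would give polar-core boundary values at bounded energy. This contradicts the lower bound. Any two times share a good circle, so continuity in time makes the class constant. It is nontrivial because of the convergence to $\psi_b$ at $t=0$.

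*Compactness.* Take any times $t_\varepsilon\le T_\varepsilon$. Around each $b_j$, attach a collar to a good circle of radius greater than $3r_0/2$ and apply the quoted theorem. The required upper bound follows from Eq. (4) and the lower bounds in the other discs. Along a subsequence, $\psi_\varepsilon(t_\varepsilon)$ converges to a texture with $|a_j-b_j|\le r_0$. The convergence is weak in $W^{1,3/2}_{\rm loc}(\mathbb R^2)$, and weak in $H^1_{\rm loc}$ away from the vortices.

Let $\mathfrak m$ be the mass, away from the vortices, of the limit of $\frac12|\nabla(\psi_\varepsilon-\psi)|^2$. Equations (4) and (12) give

$$
X+\mathfrak m\le Z:=U(b)-U(a)+\delta. \tag{13}
$$

Since $E_{\rm ren}(\psi;B(a_j,\rho))\ge\frac\pi2\ln\rho$, they also give, for $\rho\le r_0/2$,

$$
\limsup_{\varepsilon\to0}E_\varepsilon\Big(\mathbb R^2\setminus\bigcup B(a_j,\rho)\Big)\le U(b)+\delta+\frac{N\pi}2\ln\frac1\rho. \tag{14}
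$$

The same argument applies to the initial states, with $a=b$, and shows that $T_\varepsilon>0$.

Because the times $t_\varepsilon$ were arbitrary, $J$ and $\mathbf K$ are bounded in $L^{6/5}_{\rm loc}$ uniformly on $[0,T_\varepsilon]$. By Eq. (9), $\mathbf F_\varepsilon$ is equicontinuous in time as a distribution. Pass to a subsequence such that $T_\varepsilon\to T_*$ and $\mathbf F_\varepsilon(t_\varepsilon)\to\mathbf s(t)$ whenever $t_\varepsilon\to t$.

A texture has $u\in L^2$ by Lemma 2, so its vortices are precisely the points near which $\mathbf s\notin H^1$. They are therefore determined by $\mathbf s(t)$, and $a^\varepsilon(t_\varepsilon)\to a(t)$ whenever $t_\varepsilon\to t$. It follows that $a(t)$ is continuous and that the convergence is uniform.

*Removal of sound.* At a fixed time, decompose the velocity of any limiting texture as $u+\nabla\Theta$, with $u\in L^2$ divergence-free. By the Mermin–Ho relation, $u$ depends only on $\mathbf s(t)$, since the curl of an $L^2$ field cannot be supported on finitely many points. Multiplying the texture by $e^{-i\Theta}$ lowers its energy by $\frac12\|\nabla\Theta\|^2$. From now on $X(t)$ and $\mathcal D(t)$ refer to this modified texture, so that

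$$
\tfrac12\|\nabla\Theta\|^2+\mathfrak m\le Z(t)-X(t).
$$

A weak space-time limit of $J_\varepsilon$ lies in $L^\infty_tL^2_x$ by Lemma 2 and Eq. (13). It has the same curl as $u$, and it is divergence-free because $|\psi_\varepsilon|^2\to1$. Hence it equals $u$. At each time, $\mathbf K_\varepsilon-J_\varepsilon\mathbf s$ converges weakly to $-\frac12\mathbf s\times\nabla\mathbf s$. We obtain the hydrodynamic equation of Ref. [5],

$$
\partial_t\mathbf s+\partial_i\big(u_i\mathbf s-\tfrac12\mathbf s\times\partial_i\mathbf s\big)=0,\qquad\mathbf s(0)=\mathbf s_b,\quad u(0)=0. \tag{15}
$$

Next let $\nabla w$ be supported away from the vortex paths. The stress in Eq. (9) is then uniformly bounded in $L^1$ on that support, by Eq. (14). At each time, its limits differ from $\frac12\partial_i\mathbf s\cdot\partial_l\mathbf s$ by a measure of mass $\lesssim\|u\|^2+\|\nabla\Theta\|^2+\mathfrak m$. Fatou's lemma gives

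$$
\Big|\int w\cdot u(t)-\frac12\int_0^t\!\!\int\partial_iw_l\,\partial_i\mathbf s\cdot\partial_l\mathbf s\Big|
\lesssim t\,\|\nabla w\|_\infty\sup_{[0,t]}\big(Z-X+\|u\|^2\big). \tag{16}
$$

We call $(a,\mathbf s,u)$ a *limit flow*. None of the relations (13)–(16) involves $\kappa$.

**Bound on the radiation.** Let $\ell=\Lambda\sqrt\tau$, with $\Lambda$ a large constant. Let $\mathbf P_j(\vartheta)$ be the value of $\boldsymbol\sigma^\parallel$ on the circle $|\zeta_j|=\ell$, and set $Y=\max_j\|\mathbf P_j\|$.

**Lemma 3.** *There are $\Lambda$ and $T<1$, depending only on $(b,\nu)$, such that for $\delta\le\tau\le T$ every limit flow has $T_*>T$ and*

$$
|a(t)-b|+\mathcal D(t)+\big(Z(t)-X(t)\big)+Y(t)^2\lesssim\tau\qquad(0\le t\le\tau). \tag{17}
$$

*Proof.* Work on an initial subinterval of $[0,\min(\tau,T_*)]$ on which $R:=\sup|a-b|\le c_*\ell$, with $c_*$ small. By Eq. (14), the spin current is bounded in $L^2$ on the supports of the $\boldsymbol\eta_i$. Equation (15) thus gives $|\int\boldsymbol\eta_i\cdot\boldsymbol\sigma|\lesssim\tau+R$. Since $X\le Z\lesssim R+\tau$, Lemma 2 yields

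$$
\mathcal D+(Z-X)\lesssim R+\tau. \tag{18}
$$

Now use polar coordinates $(r,\theta)$ around $b_j$ on the annulus $\ell<r<2\ell$. There $\vartheta-\theta=O(c_*+\ell)$. Expanding $\mathbf s_a-\mathbf s_b$ and using Eq. (11), we find, in root mean square over the annulus,

$$
\mathbf s(t)-\mathbf s(0)=\mathbf P_j(\theta)+\frac{\mathbf Q_j(\theta)}r+O\Big(\sqrt{\mathcal D}+(c_*+\ell)\Big(Y+\frac R\ell\Big)\Big). \tag{19}
$$

Here $\mathbf Q_j=-\nu_j[(a_j-b_j)\cdot\mathbf e_\theta]\,\mathbf e_z\times\mathbf s_b|_{r\to0}$. Its norm is comparable to $|a_j-b_j|$. It contains only the harmonics $0$ and $\pm2$, so it is orthogonal to $\mathbf P_j$.

The spin current of $\psi_{a(t)}$ is divergence-free. The actual current differs from it by at most $|u|+|\nabla\boldsymbol\sigma|+|\boldsymbol\sigma||\nabla\Phi_a|$, whose $L^2$ norm on the annulus is $\lesssim\sqrt{\mathcal D}+Y$.

Test Eq. (15) with a radial bump on the annulus multiplied by $\mathbf P_j/\|\mathbf P_j\|$, and then by $\mathbf Q_j/\|\mathbf Q_j\|$, both frozen at the time considered. These test functions have gradients of $L^2$ norm $O(1)$. Dividing by $\ell^2$ and taking suprema over $j$ and time gives

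$$
\sup Y+\frac R\ell\lesssim\sup\sqrt{\mathcal D}+\big(\Lambda^{-2}+c_*+\ell\big)\Big(\sup Y+\frac R\ell\Big).
$$

Choose $\Lambda$ large, and then $c_*$ and $T$ small, to absorb the last term. With Eq. (18) we obtain $\sup Y+R/\ell\lesssim\sqrt{R+\tau}$. Hence $R\lesssim\tau$ and $Y^2\lesssim\tau$.

For small $T$ this strictly improves the assumption $R\le c_*\ell$. By continuity, Eq. (17) holds up to $\min(\tau,T_*)$. If $T_*\le T$, taking $\tau=T$ gives $|a(T_*)-b|\le r_0/2$. Equation (14) at the times $T_\varepsilon$ then contradicts their definition. ∎

**Reduction to a linear problem.** Take any sequence $\tau=\tau_n\to0$ and any limit flows with $\delta_n\le\tau_n$. Set $\alpha_n(t)=[a_j(\tau t)-b_j]/\tau$. It suffices to prove that every such sequence has a subsequence with $\alpha_n(t)\to-\mu t\nabla_jU(b)$ uniformly on $[0,1]$. The theorem then follows with $\omega(\tau)$ defined as the supremum of the rescaled error over all limit flows, which is finite by Lemma 3.

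After a translation and a spin rotation, we may assume $b_j=0$, $\nu_j=1$ and $\Phi_b=\theta+k\cdot x+O(|x|^2)$. Equation (3) gives $-\nabla_jU(b)=\pi(k_2,-k_1)$. Define

$$
\mathbf S_n=\frac{\mathbf s(\sqrt\tau x,\tau t)-\mathbf e_r}{\sqrt\tau},\qquad
\boldsymbol\sigma_n=\frac{\boldsymbol\sigma(\sqrt\tau x,\tau t)}{\sqrt\tau},\qquad u_n=u(\sqrt\tau x,\tau t).
$$

Then, in $C^1_{\rm loc}$ away from the origin and uniformly on bounded time intervals,

$$
\mathbf S_n-\boldsymbol\sigma_n=(k\cdot x-\alpha_n\cdot\nabla\theta)\,\mathbf e_\theta+o(1). \tag{20}
$$

Apply Lemma 3 with $\tau(1+t)$ in place of $\tau$. It bounds $\alpha_n$, bounds $u_n$ in $L^2$, and bounds $\boldsymbol\sigma_n$ in $H^1_{\rm loc}(\mathbb R^2\setminus\{0\})$, locally uniformly in $t\ge0$. Pass to weak limits $\alpha$, $u$ and $\mathbf S$. The constraint $|\mathbf s|=1$ gives $\mathbf S=\varphi\,\mathbf e_\theta+m\,\mathbf e_z$.

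The convergence of $\alpha_n$ is in fact locally uniform. Indeed, let $\eta\ge0$ be a bump supported in $(1,2)$. Equation (20) and the bound on $\boldsymbol\sigma^\perp$ give, for small fixed $r_1$,

$$
\int\eta(r/r_1)\,\mathbf S_n\,d^2x=-\pi r_1\alpha_n\int\eta+O(r_1^2)+o(1).
$$

By Eq. (15), the left side is Lipschitz in $t$ uniformly in $n$. Since $r_1$ is arbitrary, the $\alpha_n$ are asymptotically equicontinuous.

The nonlinear terms in Eq. (15) and in the Mermin–Ho relation are $O(\sqrt\tau)$ in $L^1_{\rm loc}$ away from the origin. The limit therefore solves Eq. (8) for $r>0$, with initial data $\varphi=k\cdot x$, $m=0$ and $u=0$.

Let $f$, $h$ and $\chi$ be the coefficients of $\sin\theta$ in $\varphi$, in $m$, and in the stream function of $u$, whose radial derivative is $u_\theta$. With $\Delta_0=\partial_r^2+r^{-1}\partial_r$ and $\Delta_1=\Delta_0-r^{-2}$, they obey

$$
\partial_th=\tfrac12\Delta_1f,\qquad\partial_tf=-\tfrac12\Delta_0h-\chi'/r,\qquad\Delta_1\chi=-h'/r. \tag{21}
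$$

Write $f=\alpha_1/r+k_2r+\tilde f$. The field $\tilde f\sin\theta\,\mathbf e_\theta$ has harmonics $0$ and $\pm2$, so $\tilde f$ is controlled by $\boldsymbol\sigma^\perp$. The rescaled coordinates $\zeta_j$ tend to the identity, and Eq. (17) gives

$$
|\alpha|+\int_0^\infty\Big(\tilde f'^2+h'^2+\chi'^2+\frac{\tilde f^2+\chi^2}{r^2}\Big)r\,dr\lesssim1+t,\qquad
|h|\lesssim(1+t)\sqrt{1+|\ln r|}. \tag{22}
$$

**Force balance at the core.** Let $W(r)$ be smooth, equal to $r$ near zero, and zero for large $r$. The field with components $w_r=-(W/r)\cos\theta$ and $w_\theta=W'\sin\theta$ is divergence-free and constant near the origin. Insert $w(x/\sqrt\tau)$ into Eq. (16) and divide by $\tau$. The right side is $O(\sqrt\tau)$, and the stress of the unperturbed vortex integrates to zero over $\theta$. Hence

$$
\frac d{dt}\int w\cdot u=\frac12\int(\partial_iw_l+\partial_lw_i)\,\partial_i\theta\,\partial_l\varphi.
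$$

Write $\langle f_1,f_2\rangle=\int_0^\infty f_1f_2\,r\,dr$. By the last of Eqs. (21) and the bounds (22),

$$
\int w\cdot u=\pi\int_0^\infty h'W\,dr=-\pi\langle h,W'/r\rangle.
$$

With $B=(W/r)'$ we have $r\Delta_1(W'/r)=(rB)''-2B/r$. The stress term is therefore

$$
\pi\int_0^\infty\Big[\tfrac12(rB)'f'+\frac{Bf}r\Big]dr=-\frac\pi2\langle f,\Delta_1(W'/r)\rangle.
$$

Thus

$$
\frac d{dt}\langle h,W'/r\rangle=\tfrac12\langle f,\Delta_1(W'/r)\rangle. \tag{23}
$$

This extends the first of Eqs. (21) to a test function that equals $1/r$ near the core. It is the boundary condition that determines the motion.

**Exact solution of the adjoint problem.** For $p>0$ we construct functions on $r>0$ with

$$
\Delta_1f_*=-2ph_*,\qquad\Delta_0h_*+2\chi_*'/r=2pf_*,\qquad\Delta_1\chi_*=-h_*'/r. \tag{24}
$$

Define

$$
\mathcal G(\lambda)=\frac{\Gamma(\frac{2-\lambda}4)\,\Gamma(\frac{2+\sqrt3-\lambda}4)}{\Gamma(\frac{2+\lambda}4)\,\Gamma(\frac{2+\sqrt3+\lambda}4)},\qquad
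\mathcal A(\lambda)=\frac{(p/8)^{\lambda/2}\,\mathcal G(\lambda)}{(\lambda+1)\sin\frac{\pi(\lambda-1)}4},\qquad
\mathcal B(\lambda)=-\frac{(\lambda+1)(\lambda+3)}{2p}\mathcal A(\lambda+2).
$$

The recurrence of the gamma function gives $\mathcal G(\lambda-2)=\lambda^2(\lambda^2-3)\,\mathcal G(\lambda+2)/256$. Consequently,

$$
\frac{\lambda^2(\lambda^2-3)}{\lambda^2-1}\,\mathcal B(\lambda)=2p\,\mathcal A(\lambda-2). \tag{25}
$$

In vertical strips, $\mathcal A$ and $\mathcal B$ decay like $e^{-\pi|\mathrm{Im}\lambda|/4}$ times a power. The poles of $\mathcal A$ in $-7<\mathrm{Re}\,\lambda<5$ are simple and lie at $-3,-1,1,2$ and $2+\sqrt3$. In particular, $\mathcal B$ is holomorphic for $-5<\mathrm{Re}\,\lambda<0$. Set

$$
f_*=\int_{\mathrm{Re}\lambda=-5/2}\mathcal A\,r^\lambda\frac{d\lambda}{2\pi i},\qquad
h_*=\int_{\mathrm{Re}\lambda=-1/2}\mathcal B\,r^\lambda\frac{d\lambda}{2\pi i},\qquad
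\chi_*=\int_{\mathrm{Re}\lambda=-1/2}\frac{\lambda\mathcal B}{1-\lambda^2}\,r^\lambda\frac{d\lambda}{2\pi i}.
$$

The first of Eqs. (24) follows by moving the contour for $h_*$ to $\mathrm{Re}\,\lambda=-9/2$. The second is Eq. (25), and the third holds under the integral sign.

Moving the contours to the left gives $f_*=O(r^{-3})$, $h_*=O(r^{-5})$ and $\chi_*=O(r^{-1})$ at infinity. Moving them to the right gives, at the origin,

$$
f_*=\frac{c_-}r+c_+r+O(r^2),\qquad h_*=\text{const}+O(r^{\sqrt3}),\qquad\chi_*=O(r).
$$

All these expansions may be differentiated. Put $G=\mathcal G(-1)=1/\mathcal G(1)$, so that $\mu=4G^2$. The residues at $\lambda=\mp1$ give

$$
c_-=G\sqrt{8/p},\qquad c_+=-\frac2{\pi G}\sqrt{p/8},\qquad\frac{c_-}{c_+}=-\frac{\pi\mu}p. \tag{26}
$$

**Vortex velocity.** Let $P=\langle h,f_*\rangle$ and $Q=\langle f,h_*\rangle$. By Eq. (22), both integrals converge and grow at most polynomially in time. The identities below hold in time-integrated form, including the initial values.

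Split $f_*=c_-W'/r+f_{\rm reg}$. We apply Eq. (23) to the first part. The second part is a limit of compactly supported functions in the norm $\int(f_{\rm reg}'^2+f_{\rm reg}^2/r^2)\,r\,dr$. Since $\Delta_1$ annihilates $r$ and $1/r$, Eq. (21) gives

$$
\frac d{dt}\langle h,f_{\rm reg}\rangle=\tfrac12\langle\tilde f,\Delta_1f_{\rm reg}\rangle.
$$

Direct integration shows that $\langle r,\Delta_1f_{\rm reg}\rangle=0$ and $\langle r^{-1},\Delta_1f_{\rm reg}\rangle=-2c_+$. Adding the two parts,

$$
\dot P=\tfrac12\langle f,\Delta_1f_*\rangle+c_+\alpha_1=-pQ+c_+\alpha_1.
$$

Next, test the second of Eqs. (21) with $h_*$, using a logarithmic cutoff at the origin. The cutoff errors vanish by Eq. (22), and

$$
\dot Q=\frac12\int h'h_*'\,r\,dr+\int\chi h_*'\,dr.
$$

The equations for $\chi$ and $\chi_*$ show that both $\int\chi h_*'\,dr$ and $\int\chi_*h'\,dr$ equal $\int(\chi'\chi_*'+\chi\chi_*/r^2)\,r\,dr$. Therefore

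$$
\dot Q=\int h'\big(\tfrac12rh_*'+\chi_*\big)dr=-pP.
$$

The boundary terms vanish because the bracket is $O(r)$ at zero and $O(1/r)$ at infinity.

Combining the two identities gives

$$
\frac d{dt}\big[e^{-pt}(P-Q)\big]=c_+e^{-pt}\alpha_1.
$$

Since $\langle r,\Delta_1f_*\rangle=2c_-$, the initial values are $P(0)=0$ and $Q(0)=k_2\langle r,h_*\rangle=-k_2c_-/p$. Integrating over $t>0$ and using Eq. (26),

$$
\int_0^\infty e^{-pt}\alpha_1(t)\,dt=-\frac{k_2c_-}{p\,c_+}=\frac{\pi\mu k_2}{p^2}\qquad\text{for all }p>0.
$$

Uniqueness of the Laplace transform gives $\alpha_1=\pi\mu k_2t$. A joint rotation of space and spin through $\pi/2$ gives $\alpha_2=-\pi\mu k_1t$. Hence $\alpha(t)=-\mu t\,\nabla_jU(b)$, which proves the theorem. ∎
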